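\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Stability windows of every shape in the unfolding\\ of a pair of homoclinic tangencies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We consider smooth two-parameter families of surface diffeomorphisms that unfold independently two quadratic homoclinic tangencies of a dissipative saddle. We prove that, in every such family, affine rescalings of the iterates and of the parameters approximate every smooth one-dimensional map, every smooth two-parameter family of diffeomorphisms of the line, and all compositions of these. Hence stability windows of every shape occur. No perturbation of the family is needed. The result applies to the H\'enon family near each of its generically unfolding dissipative quadratic tangencies. In particular, there are H\'enon maps with arbitrarily small Jacobian whose rescaled iterates approximate all one-dimensional maps.

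\section{Introduction}

Parameter planes of dissipative chaotic maps contain many stability windows, and the windows seen in computations repeat a few shapes \cite{CM,Mil,Gal,Lor}. Gonchenko, Li and Turaev \cite{GLT} traced these shapes to homoclinic tangencies. One quadratic tangency gives a band, a cubic tangency gives a saddle area or a spring area, and two quadratic tangencies give a shrimp. They also showed that a third parameter produces a further limit family, made of quartic polynomials. For the H\'enon family, shrimps were constructed by Berger \cite{Be} and cubic tangencies by Kiriki and Soma \cite{KS}. The question behind this work is: what is the full list of patterns that a two-parameter family is forced to contain?

Much is known if the system may be perturbed in a function space. Homoclinic tangencies of all orders are dense in Newhouse domains, and a generic dissipative map there has rescaled iterates close to any one-dimensional map \cite{GST93,GST07}. Mints and Turaev \cite[Theorem 8]{MT} recently proved a parametric version, in any dimension and with any number of parameters: a Baire generic family has rescalings close to any family of one-dimensional maps. These proofs create tangencies of arbitrarily large codimension. They give no condition that can be checked for a given family, and they do not apply to the H\'enon family.

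We show that two parameters and one non-zero determinant suffice. Every generic unfolding of a pair of tangencies on a surface, in the sense of \cite{GLT}, has all smooth one-dimensional maps as rescaling limits. It also has all families of diffeomorphisms and all non-degenerate unimodal families as limits, under affine changes of parameters. So the four classical patterns cannot be completed to a finite list: any smooth planar domain is, up to an affine map and a small error, a stability window. Our class of limit families is smaller than that of \cite{MT}, but the hypothesis is explicit and open, and we verify it for the H\'enon family. The windows we construct are extremely small, so they do not conflict with the rigidity of the windows observed numerically \cite{HG}.

The difficulty is that a complicated return map requires many conditions to hold to high precision, while only two parameters are available. We obtain additional parameters from saddle-nodes. After a saddle-node disappears, the passage through its neighborhood depends on the splitting parameter $\nu$ and on the phase $\nu^{-1/2}\bmod 1$. With the phase fixed, $\nu$ still ranges over a discrete set with spacing of order $\nu^{3/2}$. The phase can be used to create another saddle-node, and so on. A tower of $H$ saddle-nodes thus supplies about $H$ discrete parameters. By successive rounding, they solve any given number of equations to any polynomial precision.

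Several ingredients have earlier sources. Passage maps through a saddle-node go back to \cite{NPT,Lav,IY}, and iterated parabolic bifurcations were used by Shishikura \cite{Shi}. The use of the gap lemma to select long chains of near-tangencies comes from constructions of wandering domains \cite{CV,BB}. The quartic limit is that of \cite{GLT}. Approximation by compositions of near-identity maps appears in \cite{Tur,BGH}.

\section{Problem setting and results}

\subsection{Rescaling limits}

Let $f_\mu$, $\mu\in\R^2$, be a $C^\infty$ family of diffeomorphisms of a surface with a fixed atlas. A saddle periodic point with multipliers $|\lambda|<1<|\gamma|$ is \emph{dissipative} if $|\lambda\gamma|<1$. A quadratic tangency between an unstable and a stable arc has a \emph{splitting function}, the extremal signed distance between the continuations of the arcs. The tangency \emph{unfolds generically} if this function has non-zero differential. Two tangencies \emph{unfold independently} if the two differentials are linearly independent.

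A \emph{rescaling} is a family
\begin{equation}\label{resc}
T_M=\Theta^{-1}\circ f^{\,n}_{P(M)}\circ\Theta ,
\end{equation}
where $P$ is an invertible affine map of the parameter plane and $\Theta$ is an invertible affine map from the $(X,Y)$-plane to a chart. A smooth family $g_M:\R\to\R$, $M\in\R^2$, is a \emph{rescaling limit at} $\mu^0$ if some sequence of rescalings converges to
$$(X,Y)\mapsto(0,g_M(Y))$$
with all derivatives, uniformly on compact sets of $(X,Y,M)$, while $P(M)\to\mu^0$.

We call $g_M$ \emph{admissible} if it is a finite composition in which each factor is either a smooth map $\R\to\R$ independent of $M$, or a smooth family of diffeomorphisms of $\R$. For example, $A(M)-\varphi_M(Y)^2$ is admissible for any smooth function $A$ and any family of diffeomorphisms $\varphi_M$. So is the shrimp family $M_2-(M_1-Y^2)^2$. We say that $f_\mu$ is \emph{pattern-universal at} $\mu^0$ if every admissible family is a rescaling limit at $\mu^0$. The set of such $\mu^0$ is closed.

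\subsection{A pair of tangencies and the main theorem}

\begin{theorem}\label{t1}
Let a dissipative saddle of $f_0$ have two quadratic homoclinic tangencies that unfold independently. Then $f_\mu$ is pattern-universal at $\mu=0$.
\end{theorem}

A \emph{stability window} is a maximal parameter region over which a periodic orbit can be continued as a hyperbolic sink.

\begin{cor}\label{c1}
Let $f_\mu$ be pattern-universal at $\mu^0$. Let $\mathcal D\subset\R^2$ be a compact connected domain with smooth boundary, and label each boundary curve ``saddle-node'' or ``period-doubling''. Then there are stability windows converging to $\mu^0$ whose images under suitable affine maps converge to $\mathcal D$. Their boundary curves converge smoothly and carry the prescribed bifurcations.
\end{cor}

In particular, there are bounded windows with any number of holes.

\subsection{A single tangency and the H\'enon family}

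A diffeomorphism $f$ is \emph{1-universal} if, for every smooth $g$, the map $(0,g(Y))$ is a limit of maps $\Theta^{-1}\circ f^n\circ\Theta$, with all derivatives on compact sets. For a saddle $O$, put $\theta_O=-\ln|\lambda|/\ln|\gamma|$.

\begin{theorem}\label{t2}
Let a dissipative saddle $O$ of $f_{\mu^0}$ have a quadratic homoclinic tangency that unfolds generically, with splitting function $\Phi$. Assume one of the following:
\begin{itemize}
\item[(i)] $O$ has a second quadratic tangency, and the two unfold independently;
\item[(ii)] $d\Phi\wedge d\theta_O\ne0$ at $\mu^0$;
\item[(iii)] $f_\mu$ is the H\'enon family $(x,y)\mapsto(a-x^2-by,x)$, with $\mu=(a,b)$ and $0<|b|<1$.
\end{itemize}
Then $\mu^0$ lies in the closure of an open set $\mathcal N$ such that $f_\mu$ is pattern-universal at every point of $\overline{\mathcal N}$. The diffeomorphism $f_\mu$ is 1-universal for a residual set of $\mu\in\mathcal N$.
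\end{theorem}

Condition (ii) is open, and any family with a dissipative homoclinic tangency can be perturbed to satisfy it. The H\'enon family has a tangency as in (iii) for every small $b\neq0$; see \cite[Example 1.2]{BD}. We make no claim about non-admissible families $g_M$.

\section{Passages near a saddle-node and near a horseshoe}

We write $A\asymp B$ if $|A/B|$ is bounded away from zero and infinity.

\subsection{The saddle-node passage}

Let $G_p$ be a $C^R$ family of maps of the line or the plane, not necessarily invertible, with finitely many parameters. Let $G_0$ have a \emph{saddle-node} $S$: a fixed point with a multiplier $1$, a non-zero quadratic coefficient and, in the plane, a second multiplier of modulus less than $1$. On the center manifold the family is $y\mapsto g_p(y)$, with $g_0''(0)>0$. We assume that $\min(g_p-\mathrm{id})$ has non-zero differential at $p=0$. Its product with any positive function is called a \emph{splitting parameter}.

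Fix a compact set of points whose orbits enter the open node region of $S$. Fix also a compact arc of the unstable separatrix, that is, an iterate of an arc of the local separatrix not containing $S$. The next lemma is a version of the embedding theorem of \cite{IY}. We include a proof because smoothness at $\nu=0$ is essential here.

\begin{lm}\label{sn}
Given $r$, let $R$ be large enough. There are a splitting parameter $\nu(p)$, a function $\xi_p$ near the compact set, and a parametrized curve $\iota_p$, with $\iota_0$ the given arc, such that
\begin{equation}\label{pass}
G_p^n=\iota_p\bigl(\xi_p+n-\nu^{-1/2}\bigr)+E_n
\end{equation}
whenever $p$ is small, $\nu>0$, and the right-hand side is defined. The objects $\nu,\xi,\iota$ are jointly $C^r$ and are defined for all small $p$. On the line, $E_n=0$. In the plane, $E_n$ and its derivatives up to order $r$, in variables and parameters, are exponentially small in $n$.

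The function $\xi_0$ is constant on strong stable leaves. The differentials of $\xi_0$ and $\iota_0$ do not vanish along orbits on which $DG_0$ is invertible. If $G_0(x,y)=(0,y/(1-y))$, then $\xi_0$ and $\iota_0^{-1}$ equal $-1/y$ up to additive constants.
\end{lm}

\begin{proof}
We start with the line. Each step loses finitely many derivatives. Take $\nu=\min(g-\mathrm{id})$ as one of the parameters. The Morse lemma gives a coordinate in which
$$g(y)=y+UD,\qquad D=y^2+\nu,\qquad U(y,p)>0 .$$
Since $D(y+\vartheta UD)=D\cdot(1+2\vartheta Uy+\vartheta^2U^2D)$, for any function $w$ and $k\ge0$ we have
$$\int_y^{g(y)}D^{k-1}w=D^k(U_kw+D\tilde w),\qquad U_k=U\int_0^1(1+2\vartheta Uy)^{k-1}d\vartheta>0,$$
with $\tilde w$ smooth. Solving successively for $w_0,\dots,w_{m-1}$, we find $W=\sum D^kw_k>0$ such that
$$\int_y^{g(y)}W/D=1+e(y,p),\qquad e=D^me_1,$$
with $e_1$ smooth. We take $m=2r+4$.

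For $\nu>0$, write $e=e^-+e^+$ with $e^-=e\,\chi(y/\sqrt\nu)$, where $\chi$ is smooth, equals $1$ on $(-\infty,-1]$ and vanishes on $[1,\infty)$. Derivatives of $e^\pm$ of order $j$ are $O(D^{m-j})$. Put
$$S^-(y)=\sum_{i\ge0}e^-(g^iy)\quad(y<0),\qquad S^+(y)=\sum_{i\ge1}e^+(g^{-i}y)\quad(y>0).$$
As long as $y_i=g^iy\le\sqrt\nu$, we have $i\le C\int_{-\infty}^{y_i}D^{-1}\le C'D(y_i)^{-1/2}$. Thus $D(y_i)=O(i^{-2})$ and $i=O(\nu^{-1/2})$. In this region $g'\le1+C\sqrt\nu$, so all products of consecutive derivatives along the orbit are bounded. Differentiating $y_{i+1}=g_p(y_i)$, we see by induction that the derivatives of $y_i$ of order $j$ in $(y,p)$ are $O(i^{2j-1})$. The derivatives of $e^-(y_i)$ of order $j$ are therefore $O(i^{4j-2m})$, which is summable for $j\le r+1$. So $S^-$ has bounded derivatives up to order $r+1$ and extends to a $C^r$ function across $\nu=0$. The same holds for $S^+$.

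Fix small $y^-<0<y^+$. Divide a Taylor polynomial of $W$ in $y$, of high degree, by $y^2+\nu$ and integrate. This gives
$$\int_{y^-}^{y^+}W/D=c_1(p)\nu^{-1/2}+c_2(p),\qquad c_1>0,\quad c_1,c_2\in C^r.$$
Set $\xi^-=\int_{y^-}^yW/D+S^--c_2$ and $\xi^+=\int_{y^+}^yW/D-S^+$. On compact intervals to the left and to the right of $0$, respectively, these functions are increasing and satisfy $\xi^\pm\circ g=\xi^\pm+1$. Summing along an orbit gives
$$\xi^+(g^ny)=\xi^-(y)+n-c_1\nu^{-1/2}.$$
Replace $\nu$ by $\nu/c_1^2$ and put $\xi=\xi^-$, $\iota=(\xi^+)^{-1}$. This is (\ref{pass}) near $S$. At $p=0$ we have $\partial_y\xi^\pm=(1+o(1))/(g-\mathrm{id})$ as $y\to0$. Together with $\xi^\pm\circ g=\xi^\pm+1$, this determines $\xi^\pm$ up to constants, which gives the last assertion.

In the plane, the center manifold and the strong stable foliation give coordinates in which $G_p(x,y)=(x\Lambda(x,y,p),g_p(y))$ with $|\Lambda|<1$; see \cite{HPS,book}. Their construction uses invertibility only in the center direction. In a small enough neighborhood the derivatives of $g_p^n$ grow at an arbitrarily small exponential rate. Hence the first component of $G_p^n$ is exponentially small with its derivatives. Finally, we add finitely many iterates at both ends.
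\end{proof}

\subsection{Thick horseshoes}

A \emph{horseshoe} is a transitive, locally maximal, hyperbolic Cantor set. We call it \emph{thick} if it contains two horseshoes such that the thickness of the unstable lamination of the first, times that of the stable lamination of the second, exceeds $1$. We use two classical facts \cite{N79,Rob,PT}.

\smallskip
\noindent\textbf{(N)} Let a one-parameter family unfold generically a quadratic homoclinic tangency of a dissipative saddle $O$. Then there are arbitrarily close parameter values at which $O$ belongs to a thick horseshoe and has a quadratic homoclinic tangency that unfolds generically.

\smallskip
\noindent\textbf{(G)} Let $C^u,C^s\subset\R$ be images of transversal sections of the two laminations of a thick horseshoe, under $C^1$ diffeomorphisms depending continuously on parameters. Suppose a point of $C^u$ crosses a point of $C^s$ as the parameters move along a curve. Then any given neighborhoods of these points in $C^u$ and $C^s$ intersect for all parameters in an open set, and this set meets the curve arbitrarily close to the crossing.

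\smallskip
Indeed, by transitivity the two neighborhoods contain small copies of the two thick sets. Moving along the curve, we link these copies and apply the gap lemma. The laminations extend to foliations with $C^1$ tangent fields \cite[Appendix 1]{PT}. So (G) applies to quadratic tangencies between leaves. It also applies when $C^u$ consists of the non-degenerate critical values of a submersion on unstable leaves.

We also use the standard cross-form of hyperbolic iterates \cite{Sh67,PY,Be}. Let $K$ be a horseshoe of a family $f_t$, and let $O\in K$ be a fixed point. Cover $K$ by finitely many charts $[-1,1]^2$, one of which, $\Pi$, is centered at $O$. The charts are the vertices of a strongly connected graph whose infinite paths code the orbits of $K$. Along a path $w$ of length $|w|$, the iterate $f^w:(x,y)\mapsto(x',y')$ is given by
$$y=A_w(x,y',t),\qquad x'=B_w(x,y',t),\qquad (x,y')\in[-1,1]^2,$$
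with $|\partial_xA_w|\le\frac12$. Put $a_w=\partial_{y'}A_w$ and $b_w=\partial_xB_w$. The following hold uniformly in $w$.

\smallskip
\noindent\textbf{(H1)} All derivatives of $A_w$ and $B_w$ are bounded. So are all derivatives of $\ln|a_w|$ and $\ln|b_w|$ with respect to $(x,y')$.

\noindent\textbf{(H2)} We have $e^{-C|w|}\le|a_w|,|b_w|\le Ce^{-c|w|}$, $\ a_{ww'}\asymp a_wa_{w'}$ and $b_{ww'}\asymp b_wb_{w'}$.

\noindent\textbf{(H3)} If two paths share their first $n$ edges, their functions $A$ are $O(e^{-cn})$-close in $C^2$. If they share their last $n$ edges, the same holds for $B$. The limits along infinite paths are the local stable and unstable leaves.

\subsection{Rescaling lemma}

Call a polynomial \emph{basic} if it is obtained from some $(m+Y^2)^2+Y$ by invertible affine changes in the source and in the target. Every quartic whose graph has no vertical axis of symmetry is basic.

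\begin{lm}\label{main}
Assume the hypothesis of Theorem \ref{t1}. Let $\phi_0,\phi_1$ be finite compositions of basic polynomials. Fix $r$, a compact set of $(X,Y,M)$ and a neighborhood of $\mu=0$. Then the family
$$(X,Y)\mapsto\bigl(0,\;M_2+\phi_1(M_1+\phi_0(Y))\bigr)$$
is a $C^r$ limit, on this compact set, of families (\ref{resc}) in which $\Theta$ is affine and $P$ is a $C^r$ embedding into the given neighborhood.
\end{lm}

The proof is in Section \ref{s5}. We combine this lemma with the following one, where density refers to convergence of all derivatives on compact sets.

\begin{lm}\label{gen}
(i) Compositions of basic polynomials are dense in $C^\infty(\R,\R)$.

(ii) Every admissible family is a limit of compositions of smooth maps independent of $M$ and the shifts $Y\mapsto Y+M_1$, $Y\mapsto Y+M_2$.
\end{lm}

\begin{proof}
In either case, let $\mathcal S$ be the closure of the set of compositions. It is a semigroup and contains all polynomials in $Y$ of degree at most four. Let $\mathcal V$ be the set of vector fields $V\partial_Y$ whose flow maps are limits of elements of $\mathcal S$ on the compact sets where they are defined. By the product formulas for sums and brackets, $\mathcal V$ is a closed Lie algebra. Euler's formula $(\mathrm{id}+V/n)^n$ shows that it contains $Y^k\partial_Y$ for $k\le4$. It then contains all $Y^k\partial_Y$, because $[Y^2\partial_Y,Y^k\partial_Y]=(k-2)Y^{k+1}\partial_Y$. In case (ii) it contains $M_i\partial_Y$, and the identity $[M_i\partial_Y,V\partial_Y]=M_iV_Y\partial_Y$ gives all polynomials in $(Y,M)$.

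So $\mathcal V$ contains all smooth fields, with parameters in case (ii). An increasing diffeomorphism is the time-one map of a time-dependent field, which we approximate by a field piecewise constant in time. Hence $\mathcal S$ contains all diffeomorphisms in case (i), and all families of diffeomorphisms in case (ii). This proves (ii).

For (i), it is enough to treat a Morse function $g$ that is a translation near each end of $\R$. We use induction on the number of critical points. After a small perturbation, the bounded laps of $g$ have different heights. The range of the lap of least height lies strictly inside the joint range of its two neighbors. So there is an interval $I$ that contains this lap and no further critical points, on which $g$ takes its extreme values only at the endpoints. Let $g_2$ agree with $g$ outside $I$ and near $\partial I$, and have no critical points in $I$. Then $g=g_2\circ g_1$, where $g_1$ is the identity outside $I$ and has two non-degenerate critical points. By the Morse lemma, $g_1$ is $Y^3-3Y$ composed with diffeomorphisms on both sides. Thus $g_1\in\mathcal S$, and $g_2\in\mathcal S$ by induction.
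\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

By Lemma \ref{gen}(ii) and a diagonal argument, it suffices to approximate, in $C^r$ on a given compact set, a family
$$g_M=\chi_d\circ\mathsf s_d\circ\chi_{d-1}\circ\dots\circ\mathsf s_1\circ\chi_0,\qquad \mathsf s_k(Y)=Y+M_{i(k)},$$
with smooth maps $\chi_k$. Let $Y$ and all intermediate values lie in $(-B,B)$. We encode this family in one map $G$ with two saddle-nodes.

For $i=1,2$ put $Y_i=B+3i$ and $G(Y_i+y)=Y_i+y/(1-y)$ for $|y|\le\frac12$. Choose distinct $c_1,\dots,c_d\in(2,3)$ and a small $\delta>0$, and set
$$e_k(Y)=Y_{i(k)}-\frac1{c_k+\delta Y},\qquad e_k^+(Y)=Y_{i(k)}-\frac1{c_k-4+\delta Y}.$$
The intervals $e_k^+([-B,B])$ are pairwise disjoint and lie in $Y_{i(k)}+(\frac12,1)$. So we can extend $G$ smoothly to $\R$ in such a way that, on $[-B,B]$,
$$G=e_1\circ\chi_0,\qquad G\circ e_k^+=e_{k+1}\circ\chi_k\quad(k<d),\qquad G\circ e_d^+=\chi_d .$$
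Let $\mathcal L_i$ be the translation by $\delta M_i-4$ in the coordinate $-1/(Y-Y_i)$. Then $\mathcal L_{i(k)}\circ e_k=e_k^+\circ\mathsf s_k$, and therefore
\begin{equation}\label{code}
g_M=G\circ\mathcal L_{i(d)}\circ G\circ\dots\circ\mathcal L_{i(1)}\circ G .
\end{equation}

Take a diffeomorphism $\varphi$ of $\R$ with $\varphi'(Y_1)\ne\varphi'(Y_2)$, and put
$$G_{M'}(Y)=M_2'+G\circ\varphi^{-1}\bigl(M_1'+\varphi(Y)\bigr).$$
At $M'=0$, $Y=Y_i$, its gradient in $M'$ is $(1/\varphi'(Y_i),1)$. So the two saddle-nodes have independent splitting parameters. Fix a large $R$. By Lemmas \ref{main} and \ref{gen}(i), there are families $T^j_{M'}$ as in Lemma \ref{main} that converge to $(0,G_{M'})$ in $C^R$ on a large compact set, with $\mu\to0$. Pass to a rapidly converging subsequence and interpolate with bump functions. We obtain one $C^R$ family $T_{M',q}$ that equals $T^j_{M'}$ at $q=1/j$ and $(0,G_{M'})$ at $q=0$.

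Apply Lemma \ref{sn} to this family at both saddle-nodes. It gives $\nu_i,\xi^i,\iota^i$ for $i=1,2$. There are constants $\sigma_i$ such that $\iota^i(\xi^i+\sigma_i+\delta M_i)=(0,\mathcal L_i)$ at $M'=0$, $q=0$.

Fix a large $j$. The map $\nu=(\nu_1,\nu_2)$ is a local coordinate system in the $\mu$-plane. It vanishes at a point $\mu^j$, and the corresponding $M'$ tends to $0$ as $j\to\infty$. Define $\mu_n$ by $\nu_i(\mu_n)=(n-\sigma_i)^{-2}$, and define the affine map
$$P_n(M)=\mu_n+2\delta n^{-3}\,D\nu(\mu^j)^{-1}M .$$
Then $n-\nu_i(P_n(M))^{-1/2}\to\sigma_i+\delta M_i$ in $C^r$ as $n\to\infty$. By (\ref{pass}), the iterate of $T^j$ of order $d(n+1)+1$, taken at $\mu=P_n(M)$, converges in $C^r$ to an alternating composition of $T^j$ and the maps $\iota^i(\xi^i+\sigma_i+\delta M_i)$. As $j\to\infty$, this composition converges to $(0,g_M)$, by (\ref{code}). Theorem \ref{t1} follows. \qed

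\medskip
For Corollary \ref{c1}, choose a smooth function $A$ with $\mathcal D=\{-\frac14\le A\le\frac34\}$, for which both bounds are regular values. Require $A=-\frac14$ on the curves labelled saddle-node and $A=\frac34$ on the others. The interior of $\mathcal D$ is the window of the fixed point of the admissible family $A(M)-Y^2$. Its boundary consists of non-degenerate bifurcation curves, which depend continuously on the family. \qed

\subsection{Proof of Theorem \ref{t2}}

It suffices to find open sets, arbitrarily close to $\mu^0$, in which parameters satisfying the hypothesis of Theorem \ref{t1} are dense. Let $\mathcal N$ be their union. Pattern-universality on $\overline{\mathcal N}$ then follows from Theorem \ref{t1}. For a polynomial $g$ with rational coefficients and an integer $r$, consider the parameters at which some rescaled iterate is $1/r$-close to $(0,g)$ in $C^r([-r,r]^2)$. They form an open and dense subset of $\mathcal N$, and Baire's theorem gives the last assertion.

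\emph{Case (i).} Apply (N) along the curve on which the second tangency persists. Now $O$ lies in a thick horseshoe and has two independent tangencies. Apply (G) to the first of them along this curve, and then to the second. We get an open set in which every parameter has two independent tangencies between leaves of the horseshoe. The leaves of $O$ are dense, and splitting functions depend $C^1$-continuously on the leaves. So independent pairs of tangencies of $O$ are dense in this set.

\emph{A common step for (ii) and (iii).} By (N) and (G), there is an open set on which a horseshoe $K\ni O$ always has a quadratic tangency, with a splitting function $\Phi'$ such that $d\Phi'\ne0$. For all but finitely many periodic points of $K$, both local invariant manifolds are accumulated from both sides by leaves of $K$ \cite[Appendix 2]{PT}. Let $O'$ be such a point. Suppose that it is dissipative and that
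\begin{equation}\label{mod}
d\Phi'\wedge d\theta_{O'}\neq0 .
\end{equation}
Approximate the tangent leaves by leaves of $O'$. We find, arbitrarily nearby, a curve of quadratic homoclinic tangencies of $O'$ along which $\theta_{O'}$ has non-zero derivative.

Use the main normal form at $O'$ (\cite{GST08}; see \cite[Lemmas 1, 2]{GLT}). For large even $k$ and $m$, there are arcs of $W^u(O')$ at signed distance $\lambda^k(x_0+o(1))$ from $W^u_{loc}$, and arcs of $W^s(O')$ at signed distance $\gamma^{-m}(y_0+o(1))$ from $W^s_{loc}$. The signs of $x_0$ and $y_0$ can be chosen freely. Along our curve, the splitting function of these arcs is
$$\lambda^k(cx_0+o(1))-\gamma^{-m}(y_0+o(1)),\qquad c\ne0,$$
with errors small in $C^1$. Take $cx_0y_0>0$. The function vanishes when $k\theta_{O'}-m$ equals a function that is bounded in $C^1$. Varying $m$, we get simple zeros with spacing $O(1/k)$. Each zero is an independent pair of tangencies. It remains to arrange (\ref{mod}).

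\emph{Case (ii).} Apply (N) along the curve $\theta_O=\mathrm{const}$. Then $d\Phi'\wedge d\theta_O\ne0$. The logarithms of the multipliers, and their parameter derivatives, are Birkhoff sums of continuous functions on $K$. So $\theta_{O'}$ is $C^1$-close to $\theta_O$ if the orbit of $O'$ spends most of its time near that of $O$. This gives (\ref{mod}).

\emph{Case (iii).} It suffices to show that $d\theta_{O_1}\wedge d\theta_{O_2}$ does not vanish on any open set, for two distinct periodic orbits in $K$. Then, on an open and dense set, one of them satisfies (\ref{mod}). Let $\tau_i$ be the periods, and put $l_i=\tau_i^{-1}\ln|\gamma_i|$ and $\beta=\ln|b|$. Since $\theta_{O_i}=1-\beta/l_i$, vanishing means $d(l_1/\beta)\wedge d(l_2/\beta)=0$, that is,
\begin{equation}\label{hen}
\beta\,dl_1\wedge dl_2+(l_1\,dl_2-l_2\,dl_1)\wedge db/b=0 .
\end{equation}

Periodic points and their multipliers are algebraic functions of $(a,b)$, bounded on bounded subsets of $\mathbb C^2$. Continue (\ref{hen}) analytically to a neighborhood of a point $(a,0)$ with $a$ large. There the two orbits extend holomorphically to $b=0$, as distinct repelling cycles of $a-x^2$. Relation (\ref{hen}) is preserved by $l_i\mapsto\beta-l_i$, which exchanges the two multipliers. So we may assume that $l_1$ and $l_2$ are holomorphic at $b=0$. Multiply (\ref{hen}) by $b$ and let $b\to0$. We get $l_1\partial_al_2=l_2\partial_al_1$ on $b=0$. Both functions are $\frac12\ln a+O(1)$ as $a\to+\infty$, so $l_1=l_2$ on $b=0$.

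The algebraic function $\gamma_1(a,0)$ tends to infinity with $a$ on every branch, so one of its branches has a zero at a finite $a$. Continuing to a point near this zero, we obtain a complex quadratic polynomial with two attracting cycles. This contradicts Fatou's theorem. \qed

\section{Proof of Lemma \ref{main}}\label{s5}

Fix $r$ and the target family. We will apply Lemma \ref{sn} at most $H$ times, losing derivatives each time. The number $H$ is chosen in Step 6. It depends only on $r$, on the target, and on the objects of Step 1. Since $f_\mu$ is $C^\infty$, we can start with enough derivatives.

\subsection*{Step 1. A saddle-node attached to a thick horseshoe}

By \cite[Theorem 1]{GLT} with $k=m$, there are rescaled iterates of $f_\mu$, with $\mu$ arbitrarily small, that converge to $(0,g(Y))$, where $g(Y)=M_2-(M_1-Y^2)^2$. The convergence holds with any given number of derivatives in variables and parameters. On the curve
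$$M_1=\tau^2+\frac1{4\tau},\qquad M_2=\tau+\frac1{16\tau^2},\qquad 0<\tau<\tfrac12,$$
we have $g(Y)-Y=(Y-\tau)^2\bigl(\frac1{2\tau}-(Y+\tau)^2\bigr)$. So $\tau$ is a saddle-node, unfolded by $M_2$, and the other fixed points are $Y_\pm=-\tau\pm(2\tau)^{-1/2}$. The function $M_2+Y_-$ has a simple zero at $\tau_0=2^{-7/3}$. At this value, in the variable $y=Y/\tau_0$, the map is
$$y\mapsto 9-(33-y^2)^2/128 .$$
It has the following properties.
\begin{itemize}
\item The saddle-node is $1$. The point $Y_+$ is $7$, with multiplier $-7/2$, and $Y_-$ is the repelling point $-9$.
\item The critical point $0$ converges monotonically to the saddle-node.
\item The separatrix contains $\sqrt{17}$, which is mapped to $7$ with non-zero derivative.
\item The inverse branch through $7$ contracts $[0,8.2]$ into $[6.5,8.2]$. So the critical points $0$ and $\sqrt{33}$ have backward orbits that converge to $7$ and avoid critical points.
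\end{itemize}
The preimages of $Y_+$ under the leftmost branch converge to $Y_-$, in $C^1$ as functions of $\tau$. Their negatives are also preimages of $Y_+$. Hence, at some $\tau$ near $\tau_0$, the critical value $M_2$ crosses a non-critical preimage of $Y_+$ with non-zero speed.

All these properties persist for a close enough rescaled iterate. Denote this iterate, restricted to its saddle-node curve, by $f_t$. Let $S$ be the saddle-node and $O$ the continuation of $Y_+$. The last crossing is a quadratic homoclinic tangency of $O$ that unfolds generically with $t$. Apply (N) and (G) to $f_t$ and move the origin of $t$. We obtain the following.

\smallskip
\noindent\textbf{(S1)} The fixed point $O$ lies in a thick horseshoe $K$. Its multipliers satisfy $\gamma<0$ and $|\lambda|\gamma^2<1$.

\noindent\textbf{(S2)} The separatrix of $S$ crosses $W^s(O)$ transversally. The curve $W^u(O)$ has a quadratic tangency with a strong stable leaf in the node basin of $S$.

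\noindent\textbf{(S3)} There is an iterate $T_1$ of $f_t$, from an open subset of $\Pi$ to $\Pi$, with the following property. For every small $t$, it maps some local unstable leaf of $K$ to an arc quadratically tangent to a local stable leaf. These tangencies unfold generically with $t$, and are uniformly non-degenerate.

\subsection*{Step 2. Reduction to a line}

By (S2) and the $\lambda$-lemma, the separatrix contains an almost vertical arc $\Sigma$ crossing $\Pi$. We parametrize it by its ordinate, $y\mapsto\Sigma(y)$. Choose the tangency point of (S2) on $W^u_{loc}(O)$, close to $O$. Since $\gamma<0$, there are local stable leaves of $K$ both above and below it. Let $V$ be a small neighborhood of this point.

Apply Lemma \ref{sn} at $S$ to $V$ and $\Sigma$. Call the splitting parameter $\nu_0$, and use $(t,\nu_0)$ as coordinates in the $\mu$-plane. For $\nu_0=(n_0-\sigma_1)^{-2}$, the iterate of order $n_0$ converges on $V$, as $n_0\to\infty$, to
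\begin{equation}\label{first}
\iota_t(\xi_t+\sigma_1)=\Sigma\circ\psi_1\circ\xi .
\end{equation}
The convergence includes derivatives in the variables and in $(t,\sigma_1)$. Here $\xi$ is a submersion, and $\psi_1$ is an interval map with $\psi_1'\neq0$ and $\partial\psi_1/\partial\sigma_1\ne0$. We work with this limit until the end of the proof. A \emph{return} is an interval map of the form $\xi\circ f_t^k\circ\Sigma\circ\psi_1$.

A \emph{word} is a path from $\Pi$ to $\Pi$. For a word $w$, the curve $f^w\Sigma$ is a graph over $y'\in[-1,1]$. Let $\alpha_w(y')$ be the ordinate of the preimage on $\Sigma$ of its point with ordinate $y'$. By (H1), $\alpha_w'\asymp a_w$, and $\ln|\alpha_w'|$ has bounded derivatives in $y'$.

Suppose $w$ ends with sufficiently many loops at $\Pi$. Then $f^w\Sigma$ crosses $V$. Let $q_w(y')$ be the restriction of $\xi$ to it. This function has one critical point, and $q_w''\asymp1$. Put
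$$h_w=q_w\circ\alpha_w^{-1}=\xi\circ f^w\circ\Sigma .$$
It depends on the parameters only through $t$.

At $t=0$, let $C^s$ be the set of ordinates at which $\Sigma$ meets local stable leaves. Let $C^u$ be the set of critical values of $\xi$ on the local unstable leaves close to $W^u_{loc}(O)$. Points of $C^s$ and $C^u$ are coded by forward and backward paths, and (G) applies to these sets.

Take two close distinct points of $C^u$. One of them is a regular value attained by $\xi$ on the leaf of the other. Fix a small interval $U$ around the former. Call $w$ \emph{regular} if it ends with a fixed long segment of the path of the latter. For a regular word, $h_w$ has an inverse branch $h_w^{-1}$ defined near $\overline U$. Its derivative is $\asymp a_w$, and its distortion is uniformly bounded.

\subsection*{Step 3. The tower of saddle-nodes}

\begin{lm}\label{tower}
For every $H$ there are intervals $U\supset U_1\supset\dots\supset U_H$ and maps $\psi_j:U_j\to[-1,1]$, depending smoothly on $p=(t,\nu_1,\dots,\nu_H)$ near $0$, with these properties.
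\begin{itemize}
\item[(T1)] The map $\psi_j$ depends only on $t,\nu_1,\dots,\nu_j$, and $\psi_j'\ne0$, $\partial\psi_j/\partial\nu_j\ne0$. The map $\psi_1$ is that of (\ref{first}), with $\sigma_1=\sigma_1(t,\nu_1)$.
\item[(T2)] For $t=0$ and all small $\nu$, the map $\psi_j$ sends some point of a fixed compact subset of $C^u\cap U_j$ into $C^s$.
\item[(T3)] For $j<H$ there are a word $w$ and a smooth function $\sigma_{j+1}(t,\nu_1,\dots,\nu_{j+1})$, with $\partial\sigma_{j+1}/\partial\nu_{j+1}\ne0$, such that $\psi_{j+1}=(\psi_j\circ h_w)^{n_j}\circ\psi_j$ whenever $n_j$ is a large integer and
\begin{equation}\label{real}
\nu_j=(n_j-\sigma_{j+1})^{-2}.
\end{equation}
\end{itemize}
\end{lm}

\begin{proof}
Suppose $\psi_j$ is given as a function of the parameters $(t,\nu_1,\dots,\nu_{j-1},\sigma_j)$, with $\psi_j'\neq0$ and $\partial\psi_j/\partial\sigma_j\ne0$. Suppose also that, at $t=\nu_1=\dots=\nu_{j-1}=0$ and some $\sigma_j$, it sends a point of $C^u$ into $C^s$. For $j=1$ this holds by the choice of $\sigma_1$. We vary only $\sigma_j$. By (G), we move it to a value near which the intersection is persistent in all the parameters except $t$. If $j=H$, we let $\nu_H$ be the deviation from this value and stop.

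Otherwise, take $v\in C^u$ with $\kappa=\psi_j(v)\in C^s$. Form a word $w$ from the first $m$ edges of the path of $\kappa$, then $k$ loops at $\Pi$, then the last $m$ edges of the path of $v$. Join the three parts by paths of bounded length. Take $k\gg m\gg1$. By (S1) and (H2), $b_w=o(a_w^2)$.

Let $c$ be the critical point of $q_w$. On a fixed interval around $c$, the function $\psi_j\circ q_w-\alpha_w$ has second derivative $\asymp1$ and $\sigma_j$-derivative $\asymp1$. Its critical value is $o(1)$. So an $o(1)$ change of $\sigma_j$ gives it a double zero $y_*$. This is a saddle-node of
$$g=\alpha_w^{-1}\circ\psi_j\circ q_w ,$$
unfolded by $\sigma_j$. Assume $g''(y_*)>0$; the other case is symmetric. Then $g(y)>y$ for $y\ne y_*$, and $g$ increases to the right of $c$. Also $0<y_*-c\asymp a_w$ and $g(c)=\frac12(c+y_*)+o(a_w)$.

\emph{Entrance.} Let $v'\in C^u$ belong to a leaf whose path ends with $w$. Then $v'-q_w(c)=O(b_w)$, so
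$$\alpha_w^{-1}\psi_j(v')=g(c)+O(b_w/a_w)\in(c,y_*).$$
This point converges to $y_*$ without meeting $c$.

\emph{Exit.} Let $y''$ be the ordinate at which $f^w\Sigma$ meets a stable leaf above $V$. Then $\alpha_w(y'')\in C^s$. To the right of $y_*$, the function $\psi_j\circ q_w$ moves monotonically over a distance $\asymp1$, so the increasing branch of $g$ covers $[y_*,1]$. Hence $y''$ lies on the separatrix of $y_*$, and its backward orbit avoids $c$.

Apply Lemma \ref{sn} to $g$ with this entrance and this exit. It gives $\nu_j$, $\tilde\xi$ and $\tilde\iota$. Replace the parameter $\sigma_j$ by $\nu_j$, and define, near $v'$,
$$\psi_{j+1}=\alpha_w\circ\tilde\iota\bigl(\tilde\xi\circ\alpha_w^{-1}\circ\psi_j+\sigma_{j+1}\bigr).$$
For some $\sigma_{j+1}$ it sends $v'$ to $\alpha_w(y'')$, so the induction continues. Under (\ref{real}), formula (\ref{pass}) is exact and gives $\psi_{j+1}=\alpha_w\circ g^{n_j}\circ\alpha_w^{-1}\circ\psi_j$. This is (T3).
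\end{proof}

Fix large integers $n_1,\dots,n_l$. By the contraction principle, the first $l$ equations (\ref{real}) determine $\nu_1,\dots,\nu_l$ as functions of $(t,\nu_{l+1})$. For $j\le l$,
\begin{equation}\label{sheet}
\nu_j=n_j^{-2}+O(n_j^{-3}),\qquad\text{and the derivatives of $\nu_j$ are } O(n_j^{-3}).
\end{equation}
The parameters $\nu_1,\dots,\nu_{j-1}$ depend on $\nu_{l+1}$ only through $\nu_j$.

For $l=H-1$ we call the resulting surface a \emph{sheet}. It is parametrized by $(t,\nu_H)$. Since $\partial\sigma_{j}/\partial\nu_{j}\ne0$ for all $j$, the map $(t,\nu_H)\mapsto(t,\sigma_1)$ is an embedding. By (T3), on a sheet every map $h_w\circ\psi_j$ is a composition of returns.

\subsection*{Step 4. Connections}

\begin{lm}\label{conn}
Given integers $N$ and $L$, there is $H$, depending only on them, such that the following holds for all small $\e>0$. There are points $v^1,\dots,v^N\in C^u$ and maps $Z_1,\dots,Z_N:U\to U$, depending on $p$, with these properties.
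\begin{itemize}
\item[(a)] Each $Z_i^{-1}$ is a composition of boundedly many maps $h_w\circ\psi_j$. The total length of its words is at most $C\ln(1/\e)$, where $C$ depends only on $K$. The last word used in $Z_N^{-1}$ is regular and independent of $\e$.
\item[(b)] We have $\e\le|Z_i'|\le1$. If the argument and $\nu$ change by $o(1)$, then $Z_i'$ changes by a factor $1+o(1)$. Only $Z_N$ depends on $\nu_H$, and $\partial Z_N/\partial\nu_H\asymp Z_N'$.
\item[(c)] Let $t=O(\e)$, $z_i'=v^i+O(\e)$ and $z_{i+1}\in U$ be given, for $i=1,\dots,N$. Then there is a sheet on which, at this $t$ and at $\nu_H=0$,
$$Z_i(z_{i+1})=z_i'+O(\e^L),\qquad i=1,\dots,N.$$
On this sheet $\nu_j=o(1)$ for $j<H$, and $\nu_1,\nu_{H-1}=O(\e^L)$.
\end{itemize}
\end{lm}

\begin{proof}
Put $\rho_i=\e^{10^{-i}}$. Choose $k$ with $(4/3)^{k-1}10^{-N}/6\ge L$, and let $H=N(k+1)+2$. To $Z_i$ we assign the levels $j,\dots,j+k$, where $j=2+(i-1)(k+1)$. Their reference values are
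$$\nu_j^*=\rho_i^{4/5},\qquad \nu_{j+1}^*=\rho_i^{1/6},\qquad \nu_{l+1}^*=(\nu_l^*)^{4/3}\quad(j<l<j+k).$$
Thus $\nu^*_{j+k}\le\e^L$.

\emph{The maps.} For each level $l\geq2$ we choose a regular word $w_l$ and put $\zeta_l=\psi_l^{-1}\circ h_{w_l}^{-1}$. The word begins with a long segment of the path of a point of $C^s$ given by (T2), so $\zeta_l$ maps $U$ into $U_l$. We have $\zeta_l'\asymp a_{w_l}$ and $\partial\zeta_l/\partial\nu_l\asymp1$, and the other $\nu$-derivatives are bounded. These estimates are uniform in $w_l$. Set
$$Z_i=\zeta_j\circ\zeta_{j+1}\circ\dots\circ\zeta_{j+k},$$
with one more factor $\zeta_H$ on the right if $i=N$.

For the levels $l>j$ we apply (T2) at $p=0$, and take $w_l$ long but independent of $\e$. For the level $j$ we apply (T2) at $\nu_j=\nu_j^*$, with the other parameters equal to zero. This gives $v^i\in C^u$ with $\psi_j(v^i)\in C^s$. We follow the path of $\psi_j(v^i)$ until $a_{w_j}\asymp\rho_i$, and then close the word by a path of bounded length. By (H1) and (H2), at this parameter
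\begin{equation}\label{near}
Z_i(U)\subset v^i+O(\rho_i).
\end{equation}

The factors to the left of $\zeta_l$ do not depend on $\nu_l$. The contributions of the factors to its right are multiplied by the small number $\zeta_l'$. Hence
\begin{equation}\label{der}
Z_i'\asymp\rho_i,\qquad \frac{\partial Z_i}{\partial\nu_j}\asymp1,\qquad \frac{\partial Z_i}{\partial\nu_l}\asymp\rho_i\quad\text{for the levels } l>j \text{ of } Z_i .
\end{equation}
The derivatives in the lower $\nu$'s are bounded. This proves (a) and (b).

\emph{The integers.} Take $n_1=\lceil\e^{-L/2}\rceil$. Suppose $n_1,\dots,n_{j-1}$ have been chosen, and put $\Psi=Z_i(z_{i+1})-z_i'$. The parameters $\nu_1,\dots,\nu_{j-1}$ and $t$ are $O(\rho_i)$, because $\rho_{i-1}^{1/6}\le\rho_i$. Give $\nu_j,\dots,\nu_{j+k}$ their reference values. By (\ref{near}), $\Psi=O(\rho_i)$.

We choose $n_j,\dots,n_{j+k}$ in turn. Once $n_1,\dots,n_{l-1}$ are chosen, $\nu_1,\dots,\nu_{l-1}$ are functions of $\nu_l$. By (\ref{sheet}) and (\ref{der}), the total derivative $d\Psi/d\nu_j$ is $\asymp1$. So $\Psi$ vanishes at some $\nu_j=\nu_j^*+O(\rho_i)=\nu_j^*(1+o(1))$. Let $n_j$ be the integer nearest to $\nu_j^{-1/2}$. Imposing (\ref{real}) changes $\nu_j$ by $O(n_j^{-3})=O(\rho_i^{6/5})$, so now $\Psi=O(\rho_i^{6/5})$.

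For $l>j$, the total derivative $d\Psi/d\nu_l$ is $\asymp\rho_i$. Indeed, the levels up to $j$ contribute $O(n_j^{-3})=o(\rho_i)$, and the levels between $j$ and $l$ contribute $o(\rho_i)$. We therefore restore $\Psi=0$ by changing $\nu_{j+1}$ by $O(\rho_i^{1/5})=o(\nu^*_{j+1})$.

In general, suppose $\Psi=0$ at $\nu_l=\nu_l^*(1+o(1))$, with $l>j$. We take $n_l$ nearest to $\nu_l^{-1/2}$. This leaves an error $O(\rho_i(\nu_l^*)^{3/2})$. If $l<j+k$, we remove it by changing $\nu_{l+1}$ by $O((\nu_l^*)^{3/2})=o(\nu^*_{l+1})$. If $l=j+k$, the error is $O(\e^L)$. By (\ref{sheet}) it remains so, whatever is chosen at the higher levels. We then pass to $Z_{i+1}$.
\end{proof}

\subsection*{Step 5. Nonlinear pieces}

We use the following \emph{rough bound}, which comes from the chain rule. Consider a composition of boundedly many maps $\xi,\Sigma,\psi_j$ and of $k$ iterates of $f_t$ in total. Its derivatives up to order $r+1$, in the variable and in $p$, are $O(e^{C_1k})$. It is defined in a neighborhood of size $\asymp e^{-C_1k}$ of each base point used below. The exponent $C_1$ depends only on $f_t$ and $r$.

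\begin{lm}\label{piece}
There is an integer $C_2\geq2$, depending only on $r$ and the objects of Step 1, with the following property. Let $v\in C^u$, and let $t_0$ and $\delta>0$ be small. Choose either of the statements (a), (b) below. Then there are $t_1=t_0+O(\delta)$, a return $F$, points $z\in U$ and $z'=v+O(\delta+|t_0|)$, and numbers $s,s'$ with $\delta^{C_2}\le|s|,|s'|\le\delta$, such that the chosen statement holds at $\nu_1=0$ for $\widehat F(Y)=(F(z+sY)-z')/s'$.
\begin{itemize}
\item[(a)] At $t=t_1$, we have $\widehat F=Q+o(1)$, where $Q$ is a given basic polynomial.
\item[(b)] At $t=t_1+\ell M_1$, we have $\widehat F=Y+M_1+o(1)$, for some $\ell$ with $0<\ell\le\delta^2$ and $\ell=O(\delta\min(|s|,|s'|))$.
\end{itemize}
The errors tend to zero in $C^r$ on compact sets as $\delta\to0$. This remains true if $t$ and $\nu_1$ are shifted by functions of $M$ that are $O(\delta^{C_2})$ in $C^r$.
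\end{lm}

\begin{proof}
Take the pair of leaves given by (S3) at $t_0$. We choose two words of length $O(\ln(1/\delta))$.
\begin{itemize}
\item The word $w$ begins with a fixed segment that places $\alpha_w([-1,1])$ well inside $\psi_1(U_1)$. It ends with a long segment of the path of the unstable leaf.
\item The word $w'$ begins with a long segment of the path of the stable leaf. It ends with a long segment of the path of $v$.
\end{itemize}
Here ``long'' means that the exponentially small quantities in (H2) and (H3) are at most $\delta^2$. Put
$$F=\xi\circ f^{w'}\circ T_1\circ f^w\circ\Sigma\circ\psi_1 .$$

Near the tangency, $T_1f^w\Sigma$ is a graph $y=\eta(x,t)$. As a function of $x$, the argument of $F$ has derivative $\asymp a_w$, and the logarithm of its modulus has bounded derivatives. The $t$-derivative of the argument is bounded. In terms of $x$, the value of $F$ is $\Xi(x,y,t)$, where $y$ solves $\Delta(x,y,t)=0$ and
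$$\Delta=\eta(x,t)-A_{w'}(x,y,t),\qquad \Xi=\xi_t\bigl(B_{w'}(x,y,t),y\bigr).$$
We have $\Delta_{xx}\asymp1$, $\Xi_{yy}\asymp1$, $\Delta_y=-a_{w'}$ and $\Xi_x\asymp b_{w'}$. So the equations $\Delta_x=\Xi_y=0$ have a solution $(x_0(t),y_0(t))$. At this point put
$$a=-\Delta_y,\qquad b=\Xi_x,\qquad \Delta^0(t)=\Delta .$$
By (H3) and (S3), $\Delta^0(t_0)=O(\delta^2)$ and $d\Delta^0/dt\asymp1$. Also $\Xi=v+O(\delta^2+|t|)$ at this point.

(a) By affine changes, assume $Q(X)=(m+X^2)^2+X$. Let $\alpha,\beta$ be the non-zero real solution of
$$\tfrac12\Delta_{xx}\alpha^2=a\beta,\qquad \tfrac12\Xi_{yy}\beta^2=b\alpha .$$
Thus $\alpha^3\asymp a^2b$ and $\beta^3\asymp ab^2$. Choose $t_1$ with $\Delta^0(t_1)=ma\beta$. Substitute $x=x_0+\alpha X$ and $y=y_0+\beta Y$. Taylor's formula and (H1) give, in $C^r$,
$$\frac{\Delta}{a\beta}=m+X^2-Y+o(1),\qquad \frac{\Xi-\Xi(x_0,y_0)}{b\alpha}=Y^2+X+o(1).$$
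Eliminating $Y$ gives $Q(X)+o(1)$. The argument of $F$ is asymptotically affine in $X$. This proves (a), with $s\asymp a_w\alpha$ and $s'=b\alpha$.

(b) Fix a number $\varrho\asymp\delta a_w$, and lengthen $w'$ so that $|a|\le\delta^2|\varrho|$. Choose $t_1$ so that $\Delta=0$ at $(x_0+\varrho,y_0+\delta)$. Let $z$ be the corresponding argument and $z'=F(z)$. At this point $\Delta_x\asymp\varrho$, $\Delta_t\asymp1$ and $\Xi_y\asymp\delta$. So, as a function of $(x,t)$, the value of $F$ has partial derivatives $\asymp\delta\varrho/a$ and $\asymp\delta/a$. At a fixed argument of $F$ we have $dx/dt=O(1/a_w)$. Hence
$$F'(z)\asymp\delta^2/a,\qquad \partial_tF(z)\asymp\delta/a .$$
Put $s'=\ell\,\partial_tF(z)$ and $s=s'/F'(z)$, where $\ell$ is a high power of $\delta$. The linear part of $\widehat F$ is $Y+M_1$, and the rough bound makes the remainder $o(1)$. Also $|s'|\gg|s|\asymp\ell/\delta$.

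In both cases $s$ and $s'$ are bounded below by a fixed power of $\delta$, by (H2). The last assertion follows from the rough bound once $C_2$ is large enough.
\end{proof}

\subsection*{Step 6. Assembly}

Write $\phi_1(M_1+\phi_0(Y))$ as a composition of $J$ maps. One of them is $Y+M_1$ and the others are basic polynomials. We realize them by Lemma \ref{piece} and match their sizes by \emph{linear pieces}.

A linear piece aimed at $v\in C^u$ is a return $F=h_w\circ\psi_1$ with $|w|=O(\ln(1/\e))$. The word $w$ begins as in Lemma \ref{piece}. It ends with a segment of the path of $v$, long enough that $|a_w|\le\e^2$ and that the critical value of $F$ is $v+O(\e)$ for $t=O(\e)$. Let $c$ be the critical point of $q_w$. Then $F'\asymp(y'-c)/a_w$, and $F'$ changes sign at $c$. So $F'$ takes every value of modulus at most $\e^{-1}$ at some point $z$ with $y'-c=O(\e)$. At that point $F(z)=v+O(\e)$. The word alone determines $z$ up to $o(1)$.

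\emph{Constants.} By the rough bound, the linear pieces and the maps $Z_i^{-1}$ have derivatives $O(\e^{-C_0})$ up to order $r+1$. The integer $C_0\geq1$ depends only on $r$ and on Step 1. Put
$$e_0=C_0+4,\qquad E=e_0C_2^J,\qquad N=J(E+1),\qquad L=E+C_0+2 .$$
These numbers determine $H$. We now build the tower, and then let $\e\to0$. Take $v^i$ and $Z_i$ from Lemma \ref{conn}.

\emph{The pieces.} We construct a cycle of returns $F_1,\dots,F_N$, with $F_i$ aimed at $v^i$. It consists of the $J$ pieces of Lemma \ref{piece}, in the order of the target composition, each followed by $E$ linear pieces. Indices are taken modulo $N$.

We first apply Lemma \ref{piece} $J$ times, treating the piece of type (b) last. We use $\delta_1=\e^{e_0}$ and $\delta_{k+1}=\delta_k^{C_2}$, starting from $t=0$ and then from the value of $t$ last obtained. After the $k$-th application, $t$ changes by $O(\delta_{k+1})$, so the earlier pieces persist. Let $t_*=O(\e)$ be the final value. The sizes $s_i,s_i'$ of these pieces have moduli in $[\e^E,\e^{e_0}]$. If $s_{\min}$ is the least of these moduli, then
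\begin{equation}\label{ell}
\ell=O(\e^{e_0}s_{\min}).
\end{equation}

Next we fix the words of the linear pieces. All the base points $z_i$ are now known up to $o(1)$. By Lemma \ref{conn}(b), we can fix numbers $d_i$ with $\e\leq|d_i|\leq1$ such that $Z_i'(z_{i+1})=d_i(1+o(1))$, whatever the remaining choices are.

If $F_i$ is one of the $J$ pieces, put $s_{i+1}=s_i'/d_i$. Choose the sizes of the following linear pieces so that $|s_{i+1}|,\dots,|s_{i+E+1}|$ is a geometric progression. Its last term is the size of the next of the $J$ pieces, and its ratio lies in $[\e,\e^{-1}]$. For a linear piece $F_i$, put $s_i'=d_is_{i+1}$. Then $\e^2\le|s_i'/s_i|\le\e^{-1}$. We choose $z_i$ with $F_i'(z_i)=s_i'/s_i$ and put $z_i'=F_i(z_i)$. All sizes have moduli between $\e s_{\min}$ and $\e^{e_0-1}$.

\emph{The parameters.} Take the sheet given by Lemma \ref{conn}(c) for $t_*$ and these points. On it, set
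$$t=t_*+\ell M_1,\qquad \nu_H=\frac{s_1M_2}{\partial Z_N^{-1}/\partial\nu_H}.$$
The denominator is evaluated at the base point, and it is $\asymp1$ by Lemma \ref{conn}(b). By (\ref{sheet}), the other $\nu_j$ depend on $M$ by $O(\ell+\e^L)$ in $C^r$. Consider the rescaled maps
$$\widehat F_i(Y)=\frac{F_i(z_i+s_iY)-z_i'}{s_i'},\qquad \widehat C_i(Y)=\frac{Z_i^{-1}(z_i'+s_i'Y)-z_{i+1}}{s_{i+1}} .$$
The $J$ pieces converge to their targets by Lemma \ref{piece}. For the linear pieces and for the maps $\widehat C_i$, the coefficient of $Y$ is $1+o(1)$. The coefficient of $M_2$ in $\widehat C_N$ is $1+o(1)$. By Taylor's formula, the remaining terms are of three kinds:
\begin{itemize}
\item nonlinear terms, which are $O(\e^{-C_0-2}\e^{e_0-1})=O(\e)$;
\item terms caused by $\ell$, which are $O(\e^{-C_0}\ell/(\e s_{\min}))=O(\e)$ by (\ref{ell});
\item terms caused by the errors $O(\e^L)$, which are $O(\e^{L-C_0}/\e^{E+1})=O(\e)$.
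\end{itemize}
So these maps converge in $C^r$ to the identity, except that $\widehat C_N\to Y+M_2$. Thus the composition of returns
$$\mathcal G=Z_N^{-1}\circ F_N\circ\dots\circ Z_1^{-1}\circ F_1$$
satisfies
$$\frac{\mathcal G(z_1+s_1Y)-z_1}{s_1}\longrightarrow M_2+\phi_1(M_1+\phi_0(Y))\qquad\text{in } C^r .$$

\emph{Back to the surface.} The last word of $\mathcal G$ is regular and fixed. So the corresponding arc of $f^w\Sigma$ is transverse to the level curves of $\xi$, uniformly in $\e$. Let $\omega_t$ be its parametrization by $\xi$. Let $\mathbf e$ be a unit vector in $\ker d\xi$ at $\omega_{t_*}(z_1)$, and put
$$\Theta(X,Y)=\omega_{t_*}(z_1)+s_1\bigl(X\mathbf e+Y\omega_{t_*}'(z_1)\bigr).$$
Since $s_1\to0$ and $\ell=o(s_1)$, the maps $\Theta^{-1}\circ\omega_t\circ\mathcal G\circ\xi_t\circ\Theta$ converge in $C^r$ to the family of Lemma \ref{main}.

Finally, fix a small $\e$ and put $\nu_0=(n_0-\sigma_1)^{-2}$. The map $P:M\mapsto(t,\nu_0)$ is an embedding into the $\mu$-plane. The map $\omega_t\circ\mathcal G\circ\xi_t$ is a finite composition of iterates of $f_t$ and maps (\ref{first}). So it is the $C^r$ limit, as $n_0\to\infty$, of iterates of $f_{P(M)}$. This completes the proof. \qed

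\end{document}
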